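\documentclass[12pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Weddle schemes of general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a set of $r$ general points of $\PP^n$. Its $d$-Weddle scheme consists of the centers from which $Z$ projects to a set with a non-generic Hilbert function in degree $d$. For all $n\geq 3$, $d\geq 2$ and $r$ we determine the irreducible components of this scheme, with their dimensions and degrees, and we show that it is reduced away from $Z$. Apart from the lines joining two points of $Z$, all components have the expected codimension, and at most one has positive dimension. In particular we prove a statement about $\binom{d+2}{2}-1$ points of $\PP^3$ predicted by Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond. The proof uses a Bertini theorem for centers of projection.
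\end{abstract}
\maketitle

\section{Introduction}

Let $Z=\{z_1,\dots,z_r\}$ be a set of $r\geq 2$ points in the complex projective space $\PP^n$, where $n\geq 3$, and let $d\geq 2$. Put
\[
N=\binom{n+d-1}{n-1},\qquad D=\binom{n+d-1}{n},\qquad c=|r-N|+1 .
\]
If $Z$ and $p$ are general, the image of $Z$ under the projection from $p$ imposes $\min\{r,N\}$ conditions on the $N$-dimensional space of forms of degree $d$ on $\PP^{n-1}$. The centers $p$ for which it imposes fewer conditions form a determinantal scheme of expected codimension $c$, the \emph{$d$-Weddle scheme} $W$ of $Z$. For six points of $\PP^3$ and $d=2$ this is Weddle's quartic surface \cite{weddle}, the locus of vertices of the quadric cones through the points. We describe $W$ for a general $Z$ of any cardinality.

Let $\Lambda$ be the union of the $\binom r2$ lines joining two points of $Z$. If $r\leq N$, then $W$ contains $\Lambda$, whatever the expected codimension may be.

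\begin{thm}\label{thm:few}
Let $Z$ be general and $r<N$.
\begin{enumerate}
\item If $c\leq n-2$, then $W$ is reduced, irreducible and arithmetically Cohen--Macaulay, of codimension $c$ and degree $\binom{D+c-1}{c}$.
\item If $c=n-1$, then $W$ is a reduced arithmetically Cohen--Macaulay curve. It equals $\Lambda$ if $(n,d)=(3,2)$. Otherwise it is the union of $\Lambda$ and one irreducible curve of degree $\binom{D+n-2}{n-1}-\binom r2$.
\item If $c=n$, then $W\setminus Z$ is the disjoint union of $\Lambda\setminus Z$ and
\[
w=\binom{D+n-1}{n}-rd^n-\binom r2\bigl(D+n-1-d(n+1)\bigr)
\]
points, with the reduced structure. We have $w>0$ unless $(n,d)$ is $(3,2)$ or $(4,2)$, where $w=0$.
\item If $c>n$, then $W\setminus Z=\Lambda\setminus Z$ as schemes.
\end{enumerate}
\end{thm}

The points of $Z$ are removed in (3) and (4) because they can be embedded points; see Example \ref{ex:embedded}. For larger sets the lines play no role.

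\begin{thm}\label{thm:many}
Let $Z$ be general and $r\geq N$. If $c>n$, then $W$ is empty. If $c\leq n$, then $W$ is reduced and arithmetically Cohen--Macaulay, of codimension $c$ and degree $\binom Dc$. It is irreducible if $c<n$.
\end{thm}

Together the two theorems give a maximal rank statement for all centers at once.

\begin{cor}\label{cor:all}
Let $Z$ be general. The projection of $Z$ from \emph{every} point outside $\Lambda$ imposes $\min\{r,N\}$ conditions on forms of degree $d$ if and only if $|r-N|\geq n$ or $(n,d,r)$ is one of $(3,2,4)$, $(3,2,5)$, $(4,2,7)$.
\end{cor}

Loci of this kind in $\PP^3$ were studied by Emch \cite{emch}. The scheme $W$ was introduced by Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond in \cite[Chapter 2]{book}. In \cite{schemes} the same authors show that $W$ is a hypersurface when $r=N$, compute its degree, and study nearby values of $r$. They also identify $W$ with a non-Lefschetz locus in the sense of \cite{bmmn}, namely that of multiplication from degree $d-1$ to degree $d$ modulo the $d$-th powers of $r$ linear forms.

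For $n=3$ and $r=N-1$, Proposition 2.23 of \cite{book} gives the degree and the Cohen--Macaulay property of $W$ under the hypothesis that $W$ has codimension $2$. In \cite[\S 2.4.2]{book} the authors state their belief that this hypothesis holds for general points. Theorem \ref{thm:few}(2) proves it, and finds the components of the curve. Whenever $W$ has codimension $c$, its total degree and the Cohen--Macaulay property follow from the Eagon--Northcott complex, as in \cite{book}. Our contribution is the dimension for every $r$, the reducedness, the decomposition into components, and the number $w$. We know of no earlier proof of these in general.

Irreducibility is most delicate in Theorem \ref{thm:few}(2). There $W$ is reducible, and its connectedness does not help with the curve residual to $\Lambda$. We use the following general result.

\begin{thm}\label{thm:bertini}
Let $r\geq n+2$, and let $\Sigma\subset(\PP^{n-1})^r$ be a smooth, irreducible, locally closed subvariety that is invariant under $\PGL_n$. Suppose that each of the $r$ projections $\Sigma\to(\PP^{n-1})^{r-1}$ is dominant. If $(z_1,\dots,z_r)\in(\PP^n)^r$ is general, then the centers $p\notin Z$ from which it projects into $\Sigma$ form a nonempty, smooth, irreducible variety, whose codimension is that of $\Sigma$.
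\end{thm}

The main outside ingredient in the dimension count is the following theorem; see also \cite{bo}.

\begin{thm}[Alexander--Hirschowitz \cite{ah}]\label{thm:ah}
For $d\geq 3$, a general set of $a$ double points of $\PP^{n-1}$ imposes $\min\{na,N\}$ conditions on forms of degree $d$, unless $(n,d,a)$ is one of $(3,4,5)$, $(4,4,9)$, $(5,4,14)$, $(5,3,7)$. In these four cases it imposes $N-1$ conditions.
\end{thm}

We fix notation in \S\ref{sec:notation} and study minimally dependent sets of points of $\PP^{n-1}$ in \S\ref{sec:circuits}. In \S\ref{sec:centers} we pass from configurations to centers and prove Theorem \ref{thm:bertini}. Theorems \ref{thm:few} and \ref{thm:many} are proved in \S\ref{sec:few} and \S\ref{sec:many}.

\section{Notation and conventions}\label{sec:notation}

Write $\PP^n=\PP(V)$ for the space of lines in a vector space $V$ of dimension $n+1$. We use the same letter for a point and for a vector representing it. Let $Q=(V\otimes\OO)/\OO(-1)$, so that $Q_p=V/p$ and the projection from $p$ takes values in $\PP(Q_p)$. The bundle $S^dQ$ has rank $N$, and there is an exact sequence
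\begin{equation}\label{eq:euler}
0\to S^{d-1}V\otimes\OO(-1)\to S^dV\otimes\OO\to S^dQ\to 0,
\end{equation}
in which $\dim S^{d-1}V=D$.

\begin{defn}
Let $Z$ be general. The \emph{$d$-Weddle scheme} $W$ is the scheme defined by the maximal minors of the map
\[
\phi:\OO^r\to S^dQ
\]
that sends the $i$-th basis vector to the class of $z_i^d$.
\end{defn}

The transpose of $\phi$ at $p$ evaluates the cones of degree $d$ with vertex $p$ at the points of $Z$. By \eqref{eq:euler}, $W$ is also defined by the maximal minors of $\OO^r\oplus S^{d-1}V\otimes\OO(-1)\to S^dV\otimes\OO$. This is the Macaulay duality matrix of \cite{schemes}, so the definition agrees with the one given there.

We recall some standard facts; see \cite[Chapter II]{acgh} and \cite[Chapter 14]{fulton}.

\begin{lem}\label{lem:det}
Let $\psi:A\to B$ be a map of vector bundles of ranks $a\leq b$ on a smooth variety $X$, and let $X_\psi$ be the scheme defined by its maximal minors.
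\begin{enumerate}
\item Every component of $X_\psi$ has codimension at most $b-a+1$.
\item The zero scheme of $\OO(-1)\to B$ on $\PP(A)$ maps onto $X_\psi$. It does so isomorphically over the open set where $\dim\ker\psi_x=1$.
\item At a point $x$ of that open set, $T_xX_\psi$ is the kernel of the derivative $T_xX\to\Hom(\ker\psi_x,\coker\psi_x)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:EN}
Suppose that $W$ has codimension $c\leq n$ and is generically reduced. Then $W$ is reduced and arithmetically Cohen--Macaulay. Its degree is $\binom{D+c-1}{c}$ if $r\leq N$, and $\binom Dc$ if $r\geq N$.
\end{lem}

\begin{proof}
We have $r<N+D=\dim S^dV$, so the $z_i^d$ are independent. Dividing by their span, we see that $W$ is defined by the maximal minors of an $(N+D-r)\times D$ matrix of linear forms. These have the expected codimension, so the Eagon--Northcott complex resolves the ideal they generate. The ideal is therefore perfect, hence unmixed, saturated and radical. For an $a\times b$ matrix with $a\leq b$ the degree is $\binom{b}{a-1}$.
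\end{proof}

\section{Circuits}\label{sec:circuits}

Fix a vector space $U$ of dimension $n$. For $y=(y_1,\dots,y_s)\in\PP(U)^s$ consider the subspaces
\[
L(y)=\langle y_1^d,\dots,y_s^d\rangle\ \subset\ T(y)=\sum_i y_i^{d-1}U
\]
of $S^dU$. Their annihilators consist of the forms of degree $d$ that vanish, respectively are singular, at all the $y_i$. For $s\leq N$, let $\Sigma_s\subset\PP(U)^s$ be the determinantal scheme on which the $y_i^d$ are linearly dependent.

\subsection{Dimension estimates}

\begin{defn}
The tuple $y$ is a \emph{circuit} if the $y_i^d$ are dependent and every proper subset of them is independent. A circuit is \emph{regular} if $T(y)=S^dU$. We write $\Sigma_s^\circ$ for the open subscheme of $\Sigma_s$ formed by the regular circuits. A tuple is \emph{nearly independent} if, for every $k\leq n+1$, any $k$ of its points span a subspace of $U$ of dimension at least $k-1$.
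\end{defn}

The first lemma is a form of Terracini's lemma.

\begin{lem}\label{lem:tangent}
At a circuit $y$, the Zariski tangent space of $\Sigma_s$ has codimension $\dim T(y)-s+1$. In particular $\Sigma_s^\circ$ is smooth of pure codimension $N-s+1$, or empty.
\end{lem}

\begin{proof}
Let $\sum\lambda_iy_i^d=0$ be the unique relation. All $\lambda_i$ are nonzero. Up to a scalar, the derivative in Lemma \ref{lem:det}(3) sends $(v_1,\dots,v_s)$ to $\sum\lambda_iy_i^{d-1}v_i$ modulo $L(y)$. Its image is $T(y)/L(y)$, and $\dim L(y)=s-1$. The second assertion follows from the first and Lemma \ref{lem:det}(1).
\end{proof}

\begin{lem}\label{lem:ah}
Let $d\geq3$, and let $\Sigma\subset\PP(U)^{a+\gamma}$ be irreducible of codimension at most $\gamma$. For general $y\in\Sigma$, either $T(y)=S^dU$ or $\dim T(y)\geq\min\{na,\,a+2n\}$.
\end{lem}

\begin{proof}
Adjoin the coordinates of $y_1,y_2,\dots$ to $\CC$ in turn, inside the function field of $\Sigma$. The transcendence degree goes up by $n-1$ at all but at most $\gamma$ of the steps. Hence $\Sigma$ dominates the product of some $a$ of the factors, and Theorem \ref{thm:ah} applies to the corresponding points. In the four exceptional cases $N-1$ equals $14,34,69,34$, while $a+2n$ equals $11,17,24,17$.
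\end{proof}

\begin{prop}\label{prop:regular}
Let $3\leq s\leq N$. If there is a nearly independent circuit in $\PP(U)^s$, then $s\geq 2n$. The nearly independent circuits that are not regular form a set of codimension greater than $n$.
\end{prop}

\begin{proof}
Let $y$ be a nearly independent circuit, with relation $\sum\lambda_iy_i^d=0$, and let $k$ be the dimension of the span of the $y_i$. Choose $\xi\in U^*$ vanishing at no $y_i$. Contracting $d-2$ times with $\xi$ gives $\sum\lambda_i\xi(y_i)^{d-2}y_i^2=0$. Thus the $k$-dimensional image of the evaluation map $U^*\to\CC^s$ is isotropic for a nondegenerate quadratic form, and $s\geq 2k$. If $k<n$, near independence gives $s\leq k+1$, whence $s\leq2$. So $k=n$ and $s\geq 2n$. For $d=2$ this shows that $y$ is regular.

Let $d\geq3$, and suppose that the set in the statement has a component of codimension at most $n$. Let $y$ be its general point, and put $a=s-n\geq n$. By Lemma \ref{lem:tangent},
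\[
\dim T(y)\leq s-1+n=a+2n-1 .
\]
Lemma \ref{lem:ah} now gives $na\leq a+2n-1$. This is impossible, since $(n-1)a\geq n(n-1)>2n-1$.
\end{proof}

We need a variant in which one of the points is doubled.

\begin{lem}\label{lem:double}
For $m\leq N-n$, let $\Theta\subset\PP(U)^{m+1}$ be the set of $(y_0,\dots,y_m)$ such that $y_1^d,\dots,y_m^d$ are dependent modulo $y_0^{d-1}U$. Then $\codim\Theta\geq1$. If $d\geq3$ and $m<N-n$, then $\codim\Theta\geq2$.
\end{lem}

\begin{proof}
The first assertion holds because the $d$-th powers span $S^dU$. For the second, suppose that $\Theta$ has a component of codimension one, and let $y$ be its general point. Choose a minimal set $J\subset\{1,\dots,m\}$ such that the $y_j^d$ with $j\in J$ are dependent modulo $y_0^{d-1}U$, and put $a=|J|$. If $a=1$, then $y_j=y_0$, which is a condition of codimension $n-1\geq2$. So $a\geq2$.

The component is invariant under $\GL(U)$, so the dependence is still a condition of codimension one when $y_0$ is held fixed. Let $y'$ consist of $y_0$ and the $y_j$ with $j\in J$. The computation in Lemma \ref{lem:tangent}, made in $S^dU/y_0^{d-1}U$, gives $\dim T(y')-(n+a-1)\leq1$. Thus $\dim T(y')\leq n+a<N$. Lemma \ref{lem:ah} with $\gamma=1$ yields $na\leq n+a$, which is false for $n\geq3$ and $a\geq2$.
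\end{proof}

\subsection{Circuits on complete intersections}

In small codimension we show that $\Sigma_r^\circ$ is irreducible by comparing it with the family of $r$-tuples of points on a complete intersection.

\begin{lem}\label{lem:integral}
Let $\rho,b\geq1$ and $(\rho,d,b)\neq(1,2,1)$. In the space of $\rho$-tuples of forms of degree $d$ on $\PP^{\rho+b}$, let $\mathcal N_b$ be the set of tuples that do not define an integral scheme of dimension $b$. Then $\codim\mathcal N_b\geq b+1$.
\end{lem}

\begin{proof}
Geometric integrality is an open condition in flat projective families, so $\mathcal N_b$ is closed. It is a proper subset by Bertini's theorem.

Let $b=1$. A smooth complete intersection curve is connected. Hence $\mathcal N_1$ lies in the set $\mathcal S$ of tuples having a common zero at which the Jacobian matrix has rank less than $\rho$. The set $\mathcal S$ is closed, proper and irreducible, so it is enough to find a member of $\mathcal S$ that defines an integral curve. If $\rho=1$, then $d\geq3$ and we take a singular irreducible plane curve. If $\rho\geq2$, we take the cone over a smooth hypersurface of $\PP^\rho$ and cut it by $\rho-1$ general forms through the vertex. Bertini's theorem shows that the result is integral.

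If $(\rho,d)=(1,2)$ we start instead from $b=2$, where $\mathcal N_2$ consists of the quadrics of rank at most $2$ and has codimension $3$.

It remains to prove that $\codim\mathcal N_b>\codim\mathcal N_{b-1}$ for $b\geq2$. Let $R$ be the restriction of tuples to a hyperplane $\ell=0$. If $R(F)\notin\mathcal N_{b-1}$, then $F$ and $\ell$ form a regular sequence generating a prime ideal, and so $F$ generates a prime ideal. Thus $\mathcal N_b\subset R^{-1}(\mathcal N_{b-1})$. A component of $\mathcal N_b$ of codimension at most $\codim\mathcal N_{b-1}$ would be a component of $R^{-1}(\mathcal N_{b-1})$. It would therefore be stable under adding multiples of $\ell$. Being invariant under the general linear group, it would have this property for every $\ell$, and would be the whole space.
\end{proof}

\begin{prop}\label{prop:irreducible}
Let $2\leq c\leq n-1$, $r=N-c+1$ and $(n,d)\neq(3,2)$. Then $\Sigma_r^\circ$ is nonempty and irreducible, and each of its projections to $\PP(U)^{r-1}$ is dominant.
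\end{prop}

\begin{proof}
For a space $H$ of forms, write $\Bs H$ for its base scheme. Let $G\subset\Gr(c,S^dU^*)$ be the open set of those $H$ for which $\Bs H$ is smooth of codimension $c$, and put
\[
\mathcal J=\{(H,y)\mid H\in G,\ \ y_1,\dots,y_r\text{ are distinct points of }\Bs H\}.
\]
If $c<n-1$, then $\Bs H$ is irreducible of positive dimension, so $\mathcal J$ is irreducible. Let $c=n-1$. The Hilbert function of $\Bs H$ takes the value $N-c=r-1$ in degree $d$, and it increases strictly up to degree $(n-1)(d-1)>d$. So $\Bs H$ has at least $r$ points. These points are a hyperplane section of a smooth irreducible curve in its $d$-uple embedding, and their monodromy group is the full symmetric group \cite[Chapter III, \S1]{acgh}. Again $\mathcal J$ is nonempty and irreducible. In both cases
\[
\dim\mathcal J=c(N-c)+r(n-1-c)=(n-1)r-c .
\]

The scheme $\Bs H$ imposes exactly $r-1$ conditions in degree $d$. Since $\mathcal J$ is irreducible, at its general point $(H,y)$ any $r-1$ of the $y_i$ impose independent conditions. So $y$ is a circuit and $H=L(y)^\perp$. No nonzero form in $H$ is singular at $y_1$, so $y$ is regular. Thus $\mathcal J$ is birational to a component of $\Sigma_r^\circ$. Any $r-1$ of the points determine $H$, and the last point then moves in dimension $n-1-c$. Counting dimensions, this component dominates each $\PP(U)^{r-1}$.

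Now let $\Sigma'$ be any component of $\Sigma_r^\circ$. Consider the morphism
\[
\Sigma'\to\Gr(c,S^dU^*),\qquad y\mapsto H(y)=L(y)^\perp .
\]
Its scheme-theoretic fiber over $H$ is an open subscheme of $(\Bs H)^r$. By generic smoothness, if $y$ is general then $\Bs H(y)$ is smooth at each $y_i$, say of codimension $\rho_i$. Put $\rho=\min\rho_i$, so that $1\leq\rho\leq c$.

Consider the pairs $(y,H')$ in which $y\in\Sigma'$ is general and $H'\subset H(y)$ is a general subspace of dimension $\rho$. The scheme $\Bs H'$ is smooth of codimension $\rho$ at all the $y_i$. The pairs form a variety of dimension $(n-1)r-c+\rho(c-\rho)$, and those with a given $H'$ form a set of dimension at most $r(n-1-\rho)$. Hence the spaces $H'$ fill a subset of $\Gr(\rho,S^dU^*)$ of dimension at least
\begin{equation}\label{eq:count}
\rho r-c+\rho(c-\rho)=\rho(N-\rho)-(c-\rho).
\end{equation}

Suppose that $\rho<c$, and put $b=n-1-\rho\geq1$. Then $\Bs H'$ contains a $b$-dimensional component of $\Bs H(y)$. If $\Bs H'$ were integral of dimension $b$, every form in $H(y)$ would vanish on it and so would lie in $H'$. This is not the case. By Lemma \ref{lem:integral} the spaces $H'$ lie in a subset of codimension at least $b+1$. This contradicts \eqref{eq:count}, because $c-\rho\leq b$.

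So $\rho=c$, and \eqref{eq:count} says that $\Sigma'$ dominates the Grassmannian. A general point of $\Sigma'$ therefore comes from $\mathcal J$, and $\Sigma'$ is the component found above.
\end{proof}

\section{Centers of projection}\label{sec:centers}

Let $X$ be the blow-up of $\PP^n$ along $Z$, with exceptional divisors $E_1,\dots,E_r$. We keep the name $Q$ for the pullback of $Q$. The section of $Q$ given by $z_i$ extends to a subbundle $\OO(E_i)\subset Q$. So a point $x\in X$ over $p$ determines a tuple
\[
y(x)\in\PP(Q_p)^r .
\]
If $p\notin Z$, this is the projection of $Z$ from $p$. If $x\in E_i$, then $y_i(x)$ is the direction $x$ itself, and the other entries are the projections of the $z_j$ from $z_i$.

Let $\Sigma\subset\PP(U)^r$ be a locally closed subscheme that is invariant under $\GL(U)$. Local trivializations of $Q$ define a subscheme $X(\Sigma)\subset X$, whose points are those with $y(x)\in\Sigma$.

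To let $Z$ vary, write $\mathcal Z\subset(\PP^n)^r$ for the set of tuples of distinct points, $\mathcal X\to\mathcal Z$ for the family of blow-ups, and $\mathcal E_i\subset\mathcal X$ for the exceptional divisors. Let $\mathcal P$ be the $r$-fold fiber product of $\PP(Q)$ over $\PP^n$, and let $\mathcal P(\Sigma)\subset\mathcal P$ be the locally trivial subbundle with fiber $\Sigma$. Write $\mathcal X(\Sigma)$ for its preimage under the natural map $\mathcal X\to\mathcal P$.

\begin{lem}\label{lem:transfer}
Let $Z$ be general and let $\Sigma$ have pure codimension $\gamma$. Then $X(\Sigma)$ is empty or of pure codimension $\gamma$ in $X$, and it is smooth if $\Sigma$ is smooth. The same holds for $X(\Sigma)\cap E_i$ in $E_i$.
\end{lem}

\begin{proof}
A point of $\mathcal P$ consists of a point $p$ and $r$ lines through it. To lift it to $\mathcal X$ is to choose distinct points $z_1,\dots,z_r$, one on each line. So $\mathcal X$ is an open subset of a $(\PP^1)^r$-bundle over $\mathcal P$, and $\mathcal E_i$ is defined by $z_i=p$. Thus $\mathcal X\to\mathcal P$ and $\mathcal E_i\to\mathcal P$ are smooth, with irreducible fibers. It follows that $\mathcal X(\Sigma)\subset\mathcal X$ and $\mathcal X(\Sigma)\cap\mathcal E_i\subset\mathcal E_i$ have pure codimension $\gamma$, and are smooth if $\Sigma$ is. Now pass to a general fiber over $\mathcal Z$.
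\end{proof}

The idea of the next proof is that the directions in which the locus of centers passes through $z_i$ do not change when the other points slide along the lines joining them to $z_i$.

\begin{proof}[Proof of Theorem \ref{thm:bertini}]
By Lemma \ref{lem:transfer}, it is enough to show that $X(\Sigma)$ is nonempty and irreducible. The proof of that lemma shows that $\mathcal W=\mathcal X(\Sigma)$ is smooth and irreducible, and that $\mathcal W_i=\mathcal W\cap\mathcal E_i$ is a smooth irreducible divisor in it.

Let $\mathcal P_i$ be obtained from $\mathcal P$ by omitting the $i$-th factor. Let $q_i:\mathcal Z\to\mathcal P_i$ record $z_i$ and the lines joining it to the other points. The map $q_i$ is smooth with irreducible fibers, and
\[
\mathcal W_i=\mathcal Z\times_{\mathcal P_i}\mathcal P(\Sigma).
\]
By hypothesis $\mathcal P(\Sigma)\to\mathcal P_i$ is dominant. So $\mathcal W_i\to\mathcal Z$ is dominant, and $X(\Sigma)$ is nonempty.

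Put $K=\CC(\mathcal Z)$, and let $K'$ be the algebraic closure of $K$ in $\CC(\mathcal W)$. We must show that $K'=K$. The local ring of $\mathcal W$ along $\mathcal W_i$ is integrally closed and contains $K$, so it contains $K'$. Hence $K'$ embeds in $\CC(\mathcal W_i)$ over $K$.

Put $K_i=\CC(\mathcal P_i)$ and $M=\CC(\mathcal P(\Sigma))$, and let $K_i'$ be the algebraic closure of $K_i$ in $M$. If $t=(t_j)_{j\neq i}$ are coordinates along the $r-1$ lines, then $K=K_i(t)$ and $\CC(\mathcal W_i)=M(t)$. The algebraic closure of $K_i(t)$ in $M(t)$ is $K_i'(t)$. Therefore $K'$ embeds in $K_i'(t)$. The extension $K_i'/K_i$ is \'etale over a dense open set $\Omega_i\subset\mathcal P_i$, so $K'/K$ is unramified along every prime divisor that meets $q_i^{-1}(\Omega_i)$.

Suppose that $K'/K$ is ramified along a prime divisor $\Delta\subset(\PP^n)^r$. The complement of $\mathcal Z$ has codimension $n$, so $\Delta$ meets $\mathcal Z$. For every $i$, the image of $\Delta\cap\mathcal Z$ under $q_i$ is not dense, and hence $\Delta\cap\mathcal Z$ is a union of fibers of $q_i$. Let $f(z_1,\dots,z_r)$ be the irreducible multihomogeneous equation of $\Delta$. For $i\neq j$, the polynomial
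\[
\frac{d}{du}\Big|_{u=0}f(z_1,\dots,z_j+uz_i,\dots,z_r)
\]
vanishes on $\Delta$. Its degree in $z_j$ is smaller than that of $f$, so it is zero. Since $r-1\geq n+1$, at a general point the vectors $z_i$ with $i\neq j$ span $V$. Hence $f$ does not depend on $z_j$. This holds for every $j$, a contradiction.

By purity of the branch locus \cite[Expos\'e X, 3.1]{sga}, the normalization of $(\PP^n)^r$ in $K'$ is an \'etale cover. As $(\PP^n)^r$ is simply connected, $K'=K$.
\end{proof}

\section{The Weddle scheme of fewer than $N$ points}\label{sec:few}

In this section $Z$ is general and $r<N$, so $c=N-r+1$. Let $\widetilde W=X(\Sigma_r)$. This is the degeneracy scheme of
\[
A=\bigoplus_i\OO(dE_i)\longrightarrow S^dQ
\]
on $X$, and it agrees with $W$ away from the $E_i$. We have $y_i(x)=y_j(x)$ exactly when $x$ lies on the strict transform $\ell_{ij}$ of the line through $z_i$ and $z_j$. The curves $\ell_{ij}$ are pairwise disjoint; call their union $\widetilde\Lambda$. Put $W^\circ=X(\Sigma_r^\circ)$, an open subscheme of $\widetilde W$.

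\begin{lem}\label{lem:strata}
The scheme $W^\circ$ is empty or smooth of pure codimension $c$, and it has no component inside any $E_i$. The set $\widetilde W\setminus(W^\circ\cup\widetilde\Lambda)$ has codimension at least $c+1$ in $X$. In particular it is empty if $c\geq n$.
\end{lem}

\begin{proof}
The first sentence follows from Lemmas \ref{lem:tangent} and \ref{lem:transfer}. Since $Z$ is in linearly general position, $y(x)$ is nearly independent for every $x\in X$. By Proposition \ref{prop:regular} and Lemma \ref{lem:transfer}, every circuit of at least three points contained in some $y(x)$ is regular.

If $x\in\widetilde W\setminus(W^\circ\cup\widetilde\Lambda)$, it follows that $y(x)$ contains a regular circuit of $s<r$ points. By Lemmas \ref{lem:tangent} and \ref{lem:transfer}, such points $x$ form a set of codimension at least $N-s+1\geq c+1$.
\end{proof}

\begin{lem}\label{lem:lines}
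If $c=n-1$, then near a general point of $\ell_{ij}$ the scheme $\widetilde W$ coincides with the reduced curve $\ell_{ij}$, and $A\to S^dQ$ has a one-dimensional kernel. If $c\geq n$, this holds near every point of $\ell_{ij}$.
\end{lem}

\begin{proof}
Take $(i,j)=(1,2)$. Let $y$ be a tuple with $y_1=y_2$ such that
\begin{equation}\label{eq:direct}
y_3^d,\dots,y_r^d\ \text{ are independent modulo }\ y_1^{d-1}U .
\end{equation}
The only relation among the $y_k^d$ is then $y_1^d-y_2^d=0$. By Lemma \ref{lem:det}(3), the tangent space to $\Sigma_r$ at $y$ is defined by $y_1^{d-1}(v_1-v_2)\in L(y)$. By \eqref{eq:direct} this means $v_1-v_2\in\CC y_1$. So near $y$ the scheme $\Sigma_r$ is the smooth variety $\{y_1=y_2\}$, whose preimage in $X$ is the reduced curve $\ell_{12}$.

It remains to see where \eqref{eq:direct} holds on $\ell_{12}$. Apply Lemma \ref{lem:double} with $m=r-2=N-c-1$. If $c\geq n-1$, the tuples with $y_1=y_2$ for which \eqref{eq:direct} fails have codimension at least $n$ in $\PP(U)^r$. By Lemma \ref{lem:transfer} they account for finitely many points of $\ell_{12}$. If $c\geq n$ and $d\geq3$, the codimension is at least $n+1$, and there are no such points. If $d=2$, then \eqref{eq:direct} says that $z_3^2,\dots,z_r^2$ are independent in $S^2(V/\langle z_1,z_2\rangle)$. This does not depend on the point of $\ell_{12}$, so it holds at all of them.
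\end{proof}

\begin{prop}\label{prop:count}
If $c=n$, then $\widetilde W$ is the disjoint union of $\widetilde\Lambda$ and $w$ reduced points, none of which lies on an exceptional divisor.
\end{prop}

\begin{proof}
By the last two lemmas, $\widetilde W=\widetilde\Lambda\sqcup W^\circ$, where $W^\circ$ is finite, reduced and disjoint from the $E_i$. The kernel of $A\to S^dQ$ is one-dimensional at all points of $\widetilde W$. So $\widetilde W$ is isomorphic to the zero scheme of a section of the bundle $F=S^dQ\otimes\OO_{\PP(A)}(1)$, whose rank is $N=n+r-1=\dim\PP(A)$.

Let $h$ be the pullback of the hyperplane class to $X$. By \eqref{eq:euler} the total Chern class of $S^dQ$ is $(1-h)^{-D}$. We have $hE_i=0$, $E_iE_j=0$ for $i\neq j$, and $(-E_i)^n=-1$. Pushing forward to $X$ gives
\[
\int_{\PP(A)}c_N(F)=\int_X\frac{(1-h)^{-D}}{\prod_i(1+dE_i)}=\binom{D+n-1}{n}-rd^n .
\]

Each point of $W^\circ$ contributes $1$ to this number. By the excess intersection formula \cite[Proposition 9.1.1]{fulton}, the curve $\ell=\ell_{ij}$ contributes $\deg F|_\ell-\deg N_{\ell/\PP(A)}$.

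Along $\ell$ the subbundles $\OO(E_i)$ and $\OO(E_j)$ of $Q$ coincide. So the kernel $\mathcal K=\OO_{\PP(A)}(-1)|_\ell$ has degree $d$, while $A|_\ell$ has degree $2d$. It follows that $\deg F|_\ell=D-Nd$. The normal bundle of $\ell$ in $X$ is $\OO(-1)^{n-1}$, and the relative tangent bundle $\mathcal K^{-1}\otimes(A|_\ell/\mathcal K)$ has degree $(2-r)d$. The contribution of $\ell$ is therefore
\[
D-Nd+(n-1)+(r-2)d=D+n-1-d(n+1).
\]
Subtracting it once for each of the $\binom r2$ curves gives $w$.
\end{proof}

\begin{lem}\label{lem:positive}
Let $r=N-n+1$. Then $w=0$ for $(n,d)=(3,2)$ and $(4,2)$, and $w>0$ in all other cases.
\end{lem}

\begin{proof}
For $d=2$ we have $r=\binom n2+1$ and $w=\binom{2n}{n}-r2^n+r(r-1)$. The values for $n=3,4,5,6$ are $0,0,10,140$. For $n=7$ we have $\binom{2n}{n}>r2^n$. From there on, increasing $n$ by one multiplies the left side by more than $3$ and the right side by less than $3$.

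Let $d\geq3$ and put $u=D/d$. Then $u$ increases with $d$, and $u\geq(n+1)(n+2)/6\geq n$. Since $r<N=nD/d$,
\[
w>\binom{D+n-1}{n}-nDd^{n-1}-\frac{n^2D^3}{2d^2}.
\]
For $n=3$ the binomial coefficient is at least $D^3/6$. So $w>0$ when $18/u^2+27/d^2\leq1$, and this holds for $d\geq6$. For $n\geq4$ the binomial coefficient is at least $(D^4/24)(D/n)^{n-4}\geq D^4d^{n-4}/24$. So $w>0$ when
\[
\frac{24n}{u^3}+\frac{12n^2}{ud^{n-1}}\leq1 .
\]
The left side decreases with $d$, and for $d=3$ it decreases with $n$. The inequality holds for $(n,d)=(4,4)$ and $(5,3)$. The remaining pairs are $(3,3)$, $(3,4)$, $(3,5)$, $(4,3)$, for which $w=4,\ 240,\ 2488,\ 1275$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
If $c>n$, then $W^\circ$ is empty, and (4) follows from Lemmas \ref{lem:strata} and \ref{lem:lines}. Part (3) is Proposition \ref{prop:count} together with Lemma \ref{lem:positive}.

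Let $c\leq n-1$. Every component of $\widetilde W$ has codimension at most $c$. By Lemma \ref{lem:strata}, the components of $\widetilde W$ are the closures of the components of $W^\circ$, together with the curves $\ell_{ij}$ when $c=n-1$. None of them lies in an exceptional divisor, and $Z\subset\Lambda$. So $W$ has pure codimension $c$, and its components correspond to those of $\widetilde W$. It is generically reduced by Lemmas \ref{lem:strata} and \ref{lem:lines}. Lemma \ref{lem:EN} shows that $W$ is reduced and arithmetically Cohen--Macaulay, of degree $\binom{D+c-1}{c}$.

If $(n,d)=(3,2)$, then $r=5<2n$, and $W^\circ$ is empty by Proposition \ref{prop:regular}. Otherwise we have $r\geq N-n+2\geq n+2$, and Proposition \ref{prop:irreducible} shows that $\Sigma_r^\circ$ satisfies the hypotheses of Theorem \ref{thm:bertini}. Hence $W^\circ$ is nonempty and irreducible. It is disjoint from $\widetilde\Lambda$, because the points of a circuit of size at least three are distinct. This proves (1) and (2).
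\end{proof}

\begin{ex}\label{ex:embedded}
Suppose that $r\leq\binom{n+d-2}{n-1}$, so that $c>n$. The $r-1$ lines of $\Lambda$ through $z_i$ lie on a cone of degree $d-1$ with vertex $z_i$. On the other hand, the $i$-th column of $\phi$ vanishes to order $d$ at $z_i$, and so does every maximal minor. Thus $z_i$ is an embedded point of $W$.
\end{ex}

\section{The Weddle scheme of at least $N$ points}\label{sec:many}

Now $c=r-N+1$, and it is easier to work with the cones themselves. Let $\mathcal C=\PP(S^dQ^*)$ be the variety of pairs $(p,F)$, where $F$ is a cone of degree $d$ with vertex $p$. It is smooth and irreducible of dimension $n+N-1$. Put
\[
\mathcal Y=\{(p,F,z_1,\dots,z_r)\in\mathcal C\times(\PP^n)^r\mid F(z_i)=0\text{ for all }i\},
\]
and let $Y$ be its fiber over a general $Z$. Then $Y$ is the zero scheme of Lemma \ref{lem:det}(2) for the transpose of $\phi$, and it maps onto $W$.

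\begin{proof}[Proof of Theorem \ref{thm:many}]
The map $\mathcal Y\to\mathcal C$ is flat, and its general fiber is irreducible because $n\geq3$. So $\mathcal Y$ is irreducible of dimension $nr+n-c$. If $c>n$, then $Y$ and $W$ are empty.

Let $c\leq n$. The map $\mathcal C\to\PP(S^dV^*)$ is generically injective, since the cone over a smooth hypersurface of degree $d\geq2$ has only one vertex. The scheme $Y$ is the preimage of a linear space of codimension $r\leq\dim\mathcal C$, so it is nonempty. It is a local complete intersection of pure dimension $n-c$. If $c<n$, then $r<\dim\mathcal C$, and $Y$ is connected by \cite[Theorem 3.3.3]{laz}.

The variety $\mathcal Y$ is smooth wherever all the $z_i$ are smooth points of $F$. We claim that the remaining set has codimension at least two. There are three cases.
\begin{itemize}
\item If $F$ is a cone over a smooth hypersurface, then some $z_i$ equals $p$. This has codimension $n-1\geq2$.
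\item If $F$ is a reduced cone over a singular hypersurface, there is one condition on $F$ and at least one more on some $z_i$.
\item The nonreduced $F$ form a proper closed subset of the irreducible discriminant, so they have codimension at least two in $\mathcal C$.
\end{itemize}
By generic smoothness, $Y$ is smooth outside codimension two, and hence normal. It is therefore reduced, and irreducible if $c<n$.

If $F$ is irreducible, then $r\geq N$ general points of $F$ lie on no other cone of degree $d$ with the same vertex. So the transpose of $\phi$ has a one-dimensional kernel on a dense open subset of $\mathcal Y$, and hence on a dense open subset of $Y$. By Lemma \ref{lem:det}(2), the surjection $Y\to W$ is an isomorphism there. Thus $W$ has codimension $c$, is generically reduced, and is irreducible if $c<n$. Lemma \ref{lem:EN} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
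The condition on the projections says that $W\subset\Lambda$ as sets. For $r<N$ this is decided by Theorem \ref{thm:few}. For $r\geq N$ and $c>n$, the scheme $W$ is empty. For $r\geq N$ and $c\leq n$, the variety $\mathcal Y$ dominates $(\PP^n)^r$. At its general point the $z_i$ lie on distinct lines through $p$, so $W\not\subset\Lambda$.
\end{proof}

\begin{ex}
Take $n=d=3$, so that $N=D=10$. The centers from which $r$ general points of $\PP^3$ project to a set that is special for plane cubics are as follows.
\[
\begin{array}{cl}
r\leq 7 & \text{the lines joining two of the points}\\
r=8 & 28\text{ lines and }4\text{ points}\\
r=9 & 36\text{ lines and an irreducible curve of degree }19\\
r=10 & \text{an irreducible surface of degree }10\\
r=11 & \text{an irreducible curve of degree }45\\
r=12 & 120\text{ points}\\
r\geq 13 & \text{none}
\end{array}
\]
The four isolated points for $r=8$ can be seen directly. They are the vertices of the four cones in the pencil of quadrics through $Z$. From such a vertex the eight points project to a conic, and they then impose only seven conditions on cubics.
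\end{ex}

\begin{thebibliography}{10}

\bibitem{ah} J. Alexander and A. Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves, Vol. I}, Springer-Verlag, New York, 1985.

\bibitem{bmmn} M. Boij, J. Migliore, R. M. Mir\'o-Roig and U. Nagel, \emph{The non-Lefschetz locus}, J. Algebra \textbf{505} (2018), 288--320.

\bibitem{bo} M. C. Brambilla and G. Ottaviani, \emph{On the Alexander--Hirschowitz theorem}, J. Pure Appl. Algebra \textbf{212} (2008), 1229--1251.

\bibitem{book} L. Chiantini, \L. Farnik, G. Favacchio, B. Harbourne, J. Migliore, T. Szemberg and J. Szpond, \emph{Configurations of points in projective space and their projections}, arXiv:2209.04820.

\bibitem{schemes} L. Chiantini, \L. Farnik, G. Favacchio, B. Harbourne, J. Migliore, T. Szemberg and J. Szpond, \emph{Weddle schemes}, arXiv:2606.25060.

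\bibitem{emch} A. Emch, \emph{On the Weddle surface and analogous loci}, Trans. Amer. Math. Soc. \textbf{27} (1925), 270--278.

\bibitem{fulton} W. Fulton, \emph{Intersection Theory}, second edition, Springer-Verlag, Berlin, 1998.

\bibitem{sga} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Mathematics \textbf{224}, Springer-Verlag, Berlin, 1971.

\bibitem{laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer-Verlag, Berlin, 2004.

\bibitem{weddle} T. Weddle, \emph{On the theorems in space analogous to those of Pascal and Brianchon in a plane, Part II}, Cambridge and Dublin Math. J. \textbf{5} (1850), 58--69.

\end{thebibliography}
\end{document}
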